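\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prp}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}

\title{Surface defects and Witt equivalence via ribbon Frobenius functors}
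\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mulevi\v{c}ius used ribbon Frobenius functors between modular fusion categories (MFCs) to identify orbifold equivalence with Witt equivalence. He asked which of these functors define surface defects, and whether non-semisimple defects occur. We answer both questions by classifying all surface defects between two Reshetikhin--Turaev TQFTs, assuming only Atiyah's axioms. Every defect comes from a unique ribbon Frobenius functor, and an indecomposable functor arises in this way exactly when one integer vector is fixed by an $S$-matrix. An indecomposable defect either comes from a Witt trivialisation, or is non-semisimple and vanishes on walls of genus at least two. In characteristic zero the existence of a defect is decided by the modular data alone. In positive characteristic any two MFCs with the same anomaly are joined by a defect, whether or not they are Witt equivalent.
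\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{modular fusion category (MFC)} $\cC$ over an algebraically closed field $\kk$ determines a 3-dimensional topological quantum field theory (TQFT) $Z_\cC$, by the Reshetikhin--Turaev construction~\cite{Tu}. A basic question is when two such theories $Z_\cC$, $Z_\cD$ can meet along a surface, and in which ways.

The accepted answer~\cite{KS,FSV} is that such surface defects correspond to \emph{Witt trivialisations}, that is, to Lagrangian algebras in $\cC\boxtimes\widetilde{\cD}$, where the tilde reverses the braiding~\cite{DMNO}. Defects of this kind were constructed in~\cite{CRS,KMRS}. By~\cite[Thm.\,1.4]{Mul}, in characteristic zero a Witt trivialisation exists exactly when $\cD$ is a generalised orbifold of $\cC$.

The arguments that there are no other defects use extra structure, such as a semisimple category of lines on the defect~\cite{FSV} or full locality~\cite{FT}. In this paper we assume none. A \emph{surface defect} is simply a symmetric monoidal functor on bordisms which are divided by a wall into a $\cC$-region and a $\cD$-region, agreeing with $Z_\cC$ and $Z_\cD$ when the wall is empty.

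\subsubsection*{Ribbon Frobenius functors}

Surrounding a line $X\in\cC$ by a cylindrical wall gives a line $F(X)\in\cD$. Merging, splitting and capping the cylinders makes $F$ a \emph{ribbon Frobenius functor} in the sense of~\cite[Sec.\,4]{Mul}. At the end of that section Mulevi\v{c}ius asks which ribbon Frobenius functors define surface defects. He also asks whether non-semisimple defects exist when $\cC$ or $\cD$ is non-trivial.

We first describe all such functors. Put $\cE=\cC\boxtimes\widetilde{\cD}$. By a \emph{ribbon algebra} we mean a commutative symmetric Frobenius algebra. We call it \emph{thin} if it is the direct sum of its unit and a nilpotent ideal. We show (see Proposition~\ref{prp:fold} and Theorem~\ref{thm:normal}):

\begin{thm}\label{thm:A}
Indecomposable ribbon Frobenius functors $\cC\to\cD$ are classified by pairs $(A,K)$, where $A$ is a condensable algebra in $\cE$ and $K$ is a thin ribbon algebra in the condensation $\cE_A^\circ$.
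\end{thm}

\subsubsection*{Classification of surface defects}

A non-zero defect can only exist if $\cC$ and $\cD$ have the same anomaly, so we assume this from now on. We call a defect \emph{semisimple} if its algebra of point operators $\cD(\one,F(\one))$ is semisimple. Our main result is the following (see Theorems~\ref{thm:criterion} and~\ref{thm:bijection} and Proposition~\ref{prp:dichotomy}).

\begin{thm}\label{thm:B}
A surface defect is determined up to isomorphism by its ribbon Frobenius functor. A ribbon Frobenius functor comes from a surface defect if and only if each of its indecomposable summands $(A,K)$ satisfies
\[
S_{\cE_A^\circ}\,[K]=[K]\qquad\text{in } K_0(\cE_A^\circ)\otimes\kk\,.
\]
An indecomposable defect is of one of two kinds.
\begin{enumerate}[i)]
\item $K=\one$. The defect is semisimple, and the condition says that $A$ is Lagrangian.
\item $K\neq\one$. The defect is not semisimple, and it vanishes on every bordism whose wall has a component of genus at least two.
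\end{enumerate}
\end{thm}

\subsubsection*{Witt equivalence}

In case ii) the condition does not involve the multiplication of $K$, and $A$ need not be Lagrangian. This reduces the existence of a defect to a numerical question. Call a matrix $W=(W_{ji})$, with $i\in\Irr_\cC$ and $j\in\Irr_\cD$, a \emph{modular invariant} if
\begin{itemize}
\item its entries are non-negative integers and $W_{\one\one}\geq1$;
\item $W_{ji}=0$ unless $\theta_i=\theta_j$;
\item $S_\cD W=WS_\cC$ over $\kk$.
\end{itemize}
In Section~\ref{sec:existence} we prove:

\begin{thm}\label{thm:C}
There is a non-zero surface defect between $Z_\cC$ and $Z_\cD$ if and only if there is a modular invariant $W$. In that case there is an indecomposable non-semisimple defect which acts on the state spaces of the torus by $2W$. In particular:
\begin{enumerate}[i)]
\item Any two MFCs with the same modular data are joined by a non-semisimple surface defect.
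\item If $\operatorname{char}\kk>0$, any two MFCs with the same anomaly are joined by a non-zero surface defect. This includes pairs which are not Witt equivalent.
\end{enumerate}
\end{thm}

Thus Witt equivalence is the condition for a defect which survives in genus two (Corollary~\ref{cor:Witt}), while the mere existence of a defect is a condition in genus one. We do not decide whether the two conditions differ in characteristic zero, see Remark~\ref{rem:open}.

\subsubsection*{Earlier work}

Monoidal Frobenius functors are studied in~\cite{DP}, and for Dijkgraaf--Witten categories in~\cite{HLR}. The torus condition of Section~\ref{sec:torus} is the modular invariance condition of Kong and Runkel~\cite{KR}, who solved it for haploid algebras. Case i) of Theorem~\ref{thm:B} rests on that case. The fact that the condition produces consistent vectors in all genera comes from conformal field theory, see~\cite{FS}; for the corresponding vectors in handlebodies see also~\cite{Ye}. Lemma~\ref{lem:key} extends a computation of Kirillov and Ostrik~\cite[Sec.\,4]{KO}.

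Lan, Wang and Wen~\cite{LWW} proposed to describe domain walls by modular invariants subject to further inequalities. For semisimple walls this fails~\cite{Ka,Da}. Theorem~\ref{thm:C} shows that the linear part of their conditions is the exact existence criterion once semisimplicity is dropped.

\medskip

The paper is organised as follows. Section~\ref{sec:prelim} lists the results we use. Section~\ref{sec:functors} classifies ribbon Frobenius functors, and Section~\ref{sec:torus} solves the torus condition; both are purely algebraic. Section~\ref{sec:defects} relates the torus condition to TQFTs, and Section~\ref{sec:existence} treats existence.

\section{Preliminaries}\label{sec:prelim}

The field $\kk$ may have any characteristic. All functors between MFCs are linear, and $\Vect$ denotes finite-dimensional vector spaces. Our terminology follows~\cite{Mul}.

\subsection{MFCs and condensable algebras}

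For a MFC $\cE$ and $i,j\in\Irr_\cE$ we write $d_i$ for the dimension and $\theta_i$ for the twist. We put $c^2_{X,Y}=c_{Y,X}c_{X,Y}$ and $s_{ij}=\tr c^2_{i,j}$. Each MFC comes with a chosen square root $\sD_\cE$ of $\Dim\cE\neq0$, and with a chosen cube root $\kappa_\cE$ of $\sD_\cE^{-1}\sum_i d_i^2\theta_i$, called its \emph{anomaly}. We set $S_\cE=\sD_\cE^{-1}s$.

\begin{itemize}
\item A Frobenius algebra $(H,\mu,\eta,\Delta,\eps)$ in $\cE$ is a ribbon algebra if and only if it is (co)commutative and $\theta_H=\id$~\cite{FFRS}. It is \emph{haploid} if $\dim\cE(\one,H)=1$. A \emph{condensable algebra} is a haploid ribbon algebra with $\mu\Delta=\id$.

\item Let $A$ be condensable~\cite{KO,FFRS}. Then $\dim A\neq0$, the category of $A$-modules is semisimple, and the local modules form a MFC $\cE_A^\circ$ with the twists of $\cE$. Traces in $\cE$ are $\dim A$ times traces in $\cE_A^\circ$, and the same holds for the Gauss sums $\sum d_i^2\theta_i^{\pm1}$. We put $\sD_{\cE_A^\circ}=\sD_\cE/\dim A$.

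\item For an $A$-module $L$ with action $\lambda$ and coaction $\delta$, the morphism $\lambda\circ(c^2_{A,L})^{-1}\circ\delta$ is the projector onto the local part of $L$~\cite[Sec.\,4]{KO}.

\item $A$ is \emph{Lagrangian} if $\cE_A^\circ\simeq\Vect$. We call $\cC$ and $\cD$ \emph{Witt equivalent} if $\cC\boxtimes\widetilde\cD$ contains a Lagrangian algebra. In characteristic zero this is the usual notion~\cite{DMNO}.

\item An algebra in a fusion category has no non-zero nilpotent ideal if and only if it is a product of simple algebras, and if and only if its category of modules is semisimple~\cite{CST}. If the global dimension is non-zero, such an algebra is separable~\cite[Sec.\,2.5--2.6]{DSS}.
\end{itemize}

\subsection{Reshetikhin--Turaev TQFTs}

We define $Z_\cE$ on oriented bordisms with $\cE$-coloured ribbon graphs and $p_1$-structures~\cite{BHMV}. Changing the $p_1$-structure by one unit multiplies $Z_\cE$ by $\kappa_\cE$. We use the following standard properties~\cite{Tu,BK1}.

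\begin{enumerate}[(R1)]
\item A sphere with marked points $X_1,\dots,X_n$ has state space $\cE(\one,X_1\otimes\dots\otimes X_n)$. A graph in a ball gives the morphism which it depicts. A graph in $S^3$ gives $\sD_\cE^{-1}$ times its value.

\item The state space of the boundary of a handlebody is spanned by graphs in that handlebody. The state spaces of $\Sigma$ and $-\Sigma$ are dual under gluing.

\item The empty solid torus has the same value as $\sum_i d_i/\sD_\cE$ times the complementary solid torus with core $i$. The cylinder $S^2\times[0,1]$ with two lines $i,j^*$ has the same value as $\delta_{ij}\sD_\cE/d_i$ times two balls, each containing an arc $i$.
\end{enumerate}

\section{Ribbon Frobenius functors}\label{sec:functors}

A \emph{monoidal Frobenius functor} has a weak monoidal structure $(F_2,F_0)$ and a weak comonoidal structure $(\overline F_2,\overline F_0)$, related by the two Frobenius identities. It is \emph{ribbon} if $F_2$ respects braidings and $F(\theta_X)=\theta_{F(X)}$.

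\subsection{Folding}

As for Frobenius algebras, the comonoidal structure can be replaced by a form.

\begin{lem}\label{lem:form}
Let $F$ be a weak monoidal functor between rigid categories. Frobenius structures extending it correspond to morphisms $\overline F_0\colon F(\one)\to\one$ for which all the pairings $e_X=\overline F_0\circ F(\ev_X)\circ F_2(X^*,X)$ are non-degenerate.
\end{lem}

\begin{proof}
For a Frobenius functor the pairings are non-degenerate~\cite{DP}. The Frobenius and counit identities give
\[
(e_X\otimes\id)\circ\big(\id_{F(X^*)}\otimes\overline F_2(X,Y)\big)=F(\ev_X\otimes\id_Y)\circ F_2(X^*,X\otimes Y)\,,
\]
which determines $\overline F_2$.

Conversely, use this equation to define $\overline F_2$. To check a Frobenius or counit identity, pair its leftmost output with the appropriate $e$. The equation then turns it into associativity or unitality of $F_2$. Coassociativity follows by pairing the two leftmost outputs.
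\end{proof}

We realise $\widetilde\cD$ as the opposite category of $\cD$, with the same tensor product and with the inverse braiding and twist. A $\widetilde\cD$-coloured graph is then the mirror image of a $\cD$-coloured one. From now on
\[
\cE=\cC\boxtimes\widetilde\cD\,,\qquad \sD=\sD_\cE=\sD_\cC\sD_\cD\,.
\]

\begin{prp}\label{prp:fold}
The formulas
\[
\cH(X\boxtimes Y)=\cD(Y,F(X))=\cE(H,X\boxtimes Y)\,,\qquad H=\bigoplus_{i\in\Irr_\cC}i\boxtimes F(i)
\]
give bijections between the isomorphism classes of ribbon Frobenius functors $F\colon\cC\to\cD$, of ribbon Frobenius functors $\cH\colon\cE\to\Vect$, and of ribbon algebras $H\in\cE$. They respect direct sums.
\end{prp}

\begin{proof}
By semisimplicity the underlying functors and object determine each other. By the Yoneda lemma, the formulas
\[
\cH_2(f,g)=F_2\circ(f\otimes g)\qquad\text{and}\qquad \cH_2(f,g)=(f\otimes g)\circ\Delta
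\]
identify weak monoidal structures on $F$, weak monoidal structures on $\cH$, and coalgebra structures on $H$.

The braiding of $\cE$ acts on $\cH$ by $h\mapsto F(c)\circ h\circ c^{-1}$, and the twist by $h\mapsto F(\theta)\circ h\circ\theta^{-1}$. Hence $F$ respects braidings and twists if and only if $\cH$ does. This holds if and only if $c\Delta=\Delta$ and $\theta_H=\id$.

A morphism $\overline F_0$ is the same as a linear form on $\cH(\one)$. We write this form as
\begin{equation}\label{eq:norm}
f\longmapsto \sD^{-1}f\circ\eta\,,\qquad \eta\colon\one\to H\,.
\end{equation}
The pairing $e_X$ is non-degenerate if and only if, for all $Y$, it induces a non-degenerate pairing of $\cD(Y^*,F(X^*))$ with $\cD(Y,F(X))$. These are the pairings of $\cH$, and they equal $(f,g)\mapsto\sD^{-1}\ev\circ(f\otimes g)\circ\Delta\eta$. They are all non-degenerate exactly when $\Delta\eta$ is, that is, when $\eta$ makes $H$ a Frobenius algebra. Lemma~\ref{lem:form} completes the proof.
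\end{proof}

The Frobenius form identifies the algebra $\cD(\one,F(\one))=\cE(H,\one)$ with $R=\cE(\one,H)$. The primitive idempotents of this commutative algebra split $H$ uniquely into indecomposable ribbon algebras. So $H$ is indecomposable exactly when $R$ is local.

\subsection{Normal form}

\begin{thm}\label{thm:normal}
An indecomposable ribbon algebra $H\in\cE$ has a unique maximal ideal $J$, and $J$ is nilpotent. There is a unique subalgebra $A$ with $H=A\oplus J$. It is condensable, and $H$ is the underlying algebra of a thin ribbon algebra $K\in\cE_A^\circ$. Every pair $(A,K)$ arises in this way.
\end{thm}

\begin{proof}
The algebra $R$ is local and Frobenius, so the annihilator of its maximal ideal $\mathfrak m$ is spanned by one element $z$. Let $J\subset H$ be the kernel of multiplication by $z$.

If $I$ is a proper ideal, then $\cE(\one,I)\subset\mathfrak m$, so $\cE(\one,zI)=0$. Hence $\eps$ vanishes on the ideal $zI$, and non-degeneracy gives $zI=0$. Thus $J$ is the unique maximal ideal.

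By~\cite{CST}, the quotient of $H$ by its largest nilpotent ideal is a product of simple algebras. This quotient has only one maximal ideal, so it is simple. Therefore $J$ is nilpotent, and $A=H/J$ is separable.

The algebra $A$ is commutative and has trivial twist. It is haploid, because $\cE(\one,A)=R/\mathfrak m$. The form $a\mapsto\eps(za)$ is non-degenerate on $A$. For a haploid separable Frobenius algebra $\mu\Delta$ is a non-zero scalar, so a unique rescaling $\eps_A$ of this form makes $A$ condensable.

Next we lift $A$ to $H$ by Wedderburn's argument, cf.~\cite{AMS}. Suppose $A$ has been lifted to an algebra map into $H/J^a$, and choose any lift to $H/J^{a+1}$ as a morphism of $\cE$. Its failure to be multiplicative is a Hochschild 2-cocycle with values in the $A$-bimodule $J^a/J^{a+1}$. Since $A$ is separable this cocycle is a coboundary, so the lift can be corrected. Two multiplicative lifts differ by a derivation. This derivation is inner by separability, and hence zero because $H$ is commutative. So there is a unique algebra section $A\to H$. It is unital because $R$ is local.

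By commutativity, $H$ is a local $A$-module and its multiplication descends to $H\otimes_AH$. There is a unique module map $\eps'\colon H\to A$ with $\eps_A\eps'=\eps$. The radical of the resulting pairing is an ideal contained in $\ker\eps$, so it vanishes. We obtain a ribbon algebra $K=A\oplus J$ in $\cE_A^\circ$, and it is thin.

Conversely, the forgetful functor $\cE_A^\circ\to\cE$ is ribbon Frobenius~\cite[Sec.\,6.1]{Mul}, so it sends a thin ribbon algebra $K$ to a ribbon algebra $H$. Here $R=\cE_A^\circ(A,K)$ is local, and the uniqueness statements show that $H$ gives back $(A,K)$.
\end{proof}

Together with Proposition~\ref{prp:fold} this proves Theorem~\ref{thm:A}.

\section{The torus condition}\label{sec:torus}

From here on $\kappa_\cC=\kappa_\cD$. Then $\kappa_\cE=1$, and the Gauss sum of $\cE$ equals $\sD$.

Let $M$ be a bimodule over an algebra $P\in\cE$, with actions $\lambda_l$ and $\lambda_r$. For $i\in\Irr_\cE$ define two morphisms $P\otimes i\to i$:
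\begin{equation}
\rho_i^M=\tr_M\!\big[c^2_{M,i}\circ(\lambda_r\otimes\id_i)\big]\,,\qquad
\tau_i^M=\sum_\alpha\overline b_\alpha\circ\lambda_l\circ(\id_P\otimes b_\alpha)\,.
\end{equation}
Here $\tr_M$ is the left partial trace, and $b_\alpha\in\cE(i,M)$, $\overline b_\alpha\in\cE(M,i)$ are bases dual under composition. Both morphisms are additive in $M$.

\begin{defn}[\cite{KR}]
A ribbon algebra $H$ satisfies the \emph{torus condition} if, for $P=M=H$,
\begin{equation}\label{eq:T}\tag{T}
d_i\,\rho_i^H=\sD\,\tau_i^H\qquad\text{for all }i\in\Irr_\cE\,.
\end{equation}
\end{defn}

The state space of a torus with one marked point $H$ is $\bigoplus_i\cE(H\otimes i,i)$. The solid torus containing an $H$-loop with one $H$-leg gives the vector $(\tau^H_i)_i$. Exchanging meridian and longitude turns it into $(d_i\rho_i^H/\sD)_i$~\cite[Sec.\,3.1, 5.5]{BK1}. Thus~\eqref{eq:T} says that this vector is invariant under the exchange.

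A direct sum satisfies~\eqref{eq:T} if and only if each summand does. For indecomposable algebras we need the following computation.

\begin{lem}\label{lem:key}
Let $P=A$ be condensable and let $s^A$ be the $s$-matrix of $\cE_A^\circ$. For every simple local module $M$ one has
\begin{equation}\label{eq:key}
d_i\,\rho_i^M=\dim A\sum_{N\in\Irr\cE_A^\circ}s^A_{MN}\,\tau_i^N\,.
\end{equation}
Moreover the families $(\tau_i^N)_i$, for $N\in\Irr\cE_A^\circ$, are linearly independent.
\end{lem}

\begin{proof}
We first show that $\tr\theta_L=0$ for a simple non-local module $L$. The average $\lambda\circ(\id_A\otimes\theta_L)\circ\delta$ has the same trace as $\theta_L$, because $A$ is symmetric and $\mu\Delta=\id$. By naturality of the twist and $\theta_A=\id$, this average equals $\theta_L\circ\lambda\circ(c^2_{A,L})^{-1}\circ\delta$. It vanishes because $L$ has no local part.

Now take $f\colon i\to A\otimes i$, and let $g=(\mu\otimes\id)\circ(\id_A\otimes f)$ be the corresponding endomorphism of the left module $A\otimes i$. For a simple left module $N$, let $t_N$ be the trace of $g$ acting on $\Hom_A(A\otimes i,N)=\cE(i,N)$. This action is $b\mapsto\lambda_l\circ(\id_A\otimes b)\circ f$, so
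\begin{equation}\label{eq:tN}
\tr(\tau_i^N\circ f)=d_i\,t_N\,.
\end{equation}

Under $M\otimes_A(A\otimes i)\cong M\otimes i$, the morphism $\id_M\otimes_Ag$ becomes $(\lambda_r\otimes\id)\circ(\id_M\otimes f)$. Also $c^2_{M,i}=\theta_M^{-1}\theta_i^{-1}\theta_{M\otimes i}$. Decomposing $A\otimes i$ into simple modules therefore gives
\[
\tr(\rho_i^M\circ f)=\theta_M^{-1}\theta_i^{-1}\sum_N t_N\,\tr\theta_{M\otimes_AN}\,,
\]
where $N$ runs over all simple modules.

If $N$ is not local, then $M\otimes_AN$ has no local summand $L$. Indeed, $\Hom_A(L,M\otimes_AN)=\Hom_A(M^*\otimes_AL,N)=0$ for local $L$. So the term for $N$ vanishes by the first paragraph.

If $N$ is local and $t_N\neq0$, then $i$ occurs in $N$ and $\theta_i=\theta_N$. The term for $N$ is then $t_N\cdot\dim A\cdot s^A_{MN}$. Since the trace pairing is non-degenerate, comparison with~\eqref{eq:tN} proves~\eqref{eq:key}.

For the last claim, fix $N$ and a simple object $i$ occurring in it. Choose $f$ such that $g$ is an idempotent with image isomorphic to $N$. Then $t_{N'}=\delta_{NN'}$, and~\eqref{eq:tN} gives the independence.
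\end{proof}

\begin{thm}\label{thm:criterion}
Let $H$ be an indecomposable ribbon algebra with normal form $(A,K)$. Then $H$ satisfies~\eqref{eq:T} if and only if $S_{\cE_A^\circ}[K]=[K]$ in $K_0(\cE_A^\circ)\otimes\kk$. For $K=\one$ this holds if and only if $A$ is Lagrangian.
\end{thm}

\begin{proof}
Write $H=A\oplus J$. Choose a decomposition $H=\bigoplus_aH_a$ in $\cE$ with $J^a=\bigoplus_{b\geq a}H_b$. The double braiding is block diagonal, so $\rho_i^H$ and $\tau_i^H$ involve only the diagonal blocks of the multiplication. Multiplication by $J$ has no diagonal blocks. Hence
\begin{equation}\label{eq:vanish}
\rho_i^H|_{J\otimes i}=0=\tau_i^H|_{J\otimes i}\,.
\end{equation}

Let $[K]=\sum_Mm_M[M]$. On $A\otimes i$ the two morphisms are $\sum m_M\rho_i^M$ and $\sum m_M\tau_i^M$. By Lemma~\ref{lem:key}, condition~\eqref{eq:T} is equivalent to
\[
\dim A\sum_Mm_M\,s^A_{MN}=\sD\,m_N\qquad\text{for all }N\,.
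\]
This is the stated equation.

For $K=\one$ the left side is $\dim_\cE N\neq0$, so the unit must be the only simple local module. Conversely, let $A$ be Lagrangian. Comparing the Gauss sums of $\cE$ and $\cE_A^\circ$ gives $\sD=\dim A$, so the equation holds.
\end{proof}

\section{Surface defects}\label{sec:defects}

\subsection{The functor of a defect}

A \emph{two-coloured bordism} is an oriented 3-dimensional bordism with $p_1$-structure, divided by a properly embedded surface, its \emph{wall}, into a $\cC$-region and a $\cD$-region. Each region may contain a ribbon graph, coloured by its category and disjoint from the wall. The boundary surfaces are divided accordingly by parametrised circles.

\begin{defn}
A \emph{surface defect} is a symmetric monoidal functor $Z$ from two-coloured bordisms to $\Vect$ which restricts to $Z_\cC\otimes Z_\cD$ on surfaces and bordisms without walls. Isomorphisms of defects are required to be the identity on this restriction. A defect is \emph{zero} if it vanishes on every bordism with a non-empty wall.
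\end{defn}

Functoriality has a consequence which we call \emph{locality}: if a bordism contains a piece without walls, then its value depends linearly on the value of $Z_\cC\otimes Z_\cD$ on that piece, and on nothing else about the piece. For example, a change of $p_1$-structure can be made on either side of a wall. This is why a non-zero defect requires $\kappa_\cC=\kappa_\cD$.

A \emph{block} is a compact oriented 3-manifold $N$ with disjoint parametrised discs in its boundary, each incoming or outgoing, and with an $\cE$-coloured ribbon graph having one end in each disc. The rest of $\partial N$ is the \emph{free boundary} $Q$. The \emph{double}
\[
dN=N\cup_Q(-N)
\]
is a two-coloured bordism with wall $Q$. The $\cC$-part of the graph is placed in $N$ and the $\widetilde\cD$-part in $-N$. This is defined for colours of the form $X\boxtimes Y$ and extended linearly.

We use the same $p_1$-structure on both halves. Its choice does not matter, because a change on one half cancels the change on the other. For the same reason $(Z_\cC\otimes Z_\cD)(N\sqcup-N)=Z_\cE(N)$ is independent of it.

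The double of a disc labelled by $U\in\cE$ is a sphere $\Sigma_U$ with one circle. Put $\cH(U)=Z(\Sigma_U)$. A solid cylinder containing a coupon defines $\cH$ on morphisms. Balls with three discs and with one disc define a weak monoidal and a weak comonoidal structure. We call these blocks \emph{tubes}.

Each axiom of a ribbon Frobenius functor equates two composites of tubes. In each case the two blocks are diffeomorphic once adjacent coupons are composed, see~\cite[Fig.\,4.1]{Mul}. So $\cH\colon\cE\to\Vect$ is a ribbon Frobenius functor. Proposition~\ref{prp:fold} gives a ribbon algebra $H_Z$ and a functor $F_Z$ with
\[
\cD(Y,F_Z(X))=Z(\Sigma_{X\boxtimes Y})\,.
\]
This makes precise the description of $F$ in the introduction.

\subsection{Markings}

Let $H$ be any ribbon algebra. Let $Q$ be a compact oriented surface with parametrised boundary, and let $\widehat Q$ be obtained by filling each boundary circle with a disc marked by $H$.

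A \emph{marking} $m$ of $Q$ cuts it along circles and identifies each piece with a standard sphere with holes. It determines a handlebody $N_m$ with boundary $\widehat Q$. It also determines a ribbon graph in $N_m$, with one vertex for each piece and one edge for each circle. Colour the edges by $H\cong H^*$, and each vertex by the iterated product followed by $\eps$. This gives a vector
\[
v_m\in Z_\cE(\widehat Q)\,.
\]

\begin{lem}[cf.~\cite{KR,FS}]\label{lem:marking}
The vectors $v_m$ are independent of $m$, for all $Q$, if and only if $H$ satisfies~\eqref{eq:T}.
\end{lem}

\begin{proof}
Any two markings are related by four kinds of moves~\cite{BK2}: rotating a piece, braiding two holes, erasing a cut between two pieces, and exchanging meridian and longitude on a one-holed torus. The first three preserve $v_m$, by symmetry, commutativity and the Frobenius property respectively. Invariance under the fourth is~\eqref{eq:T}.
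\end{proof}

Let $N$ be a block and $m$ a marking of its free boundary $Q$. Glue the handlebody of $m$, with its $H$-coloured graph, to the outside of $N$ along $Q$. Write $\langle N;m\rangle_H$ for the value of $Z_\cE$ on the result.

By (R1), each disc labelled by $U$ contributes the space $\cE(H,U)$. The tubes give exactly the structure maps of the Frobenius functor $\cE(H,-)$. The factor $\sD^{-1}$ in~\eqref{eq:norm} was chosen to match the value of $S^3$.

\subsection{Classification}

\begin{thm}\label{thm:bijection}
The assignment $Z\mapsto H_Z$ is a bijection from the isomorphism classes of surface defects to the isomorphism classes of ribbon algebras in $\cE$ satisfying~\eqref{eq:T}.
\end{thm}

\begin{proof}
In the first three steps $Z$ is a defect and $H=H_Z$.

\emph{Step 1: handlebodies.} Let $N$ be a block whose underlying manifold is $N_m$. We claim that
\begin{equation}\label{eq:handle}
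Z(dN)=\langle N;m\rangle_H\,.
\end{equation}
By locality and (R1) we may assume that the graph of $N$ meets each cutting disc of $m$ in one strand, and has one coupon in each remaining ball. Then $N$ is a composite of tubes. Both sides of~\eqref{eq:handle} respect this composition, and they agree on tubes by the definition of $H$.

\emph{Step 2: the torus condition.} Let $m,m'$ be markings of $Q$, and let $N$ be a block on $N_m$. By (R2) there is a linear combination $N'$ of blocks on $N_{m'}$ with $Z_\cE(N')=Z_\cE(N)$. Remove a collar of the whole boundary from $N$ and from $N'$, and apply locality to what remains. Together with~\eqref{eq:handle} this gives
\[
\langle N;m\rangle_H=Z(dN)=Z(dN')=\langle N';m'\rangle_H=\langle N;m'\rangle_H\,.
\]
Take all discs to be incoming and labelled by $H$, and evaluate on $\id_H\in\cE(H,H)$ at each. We find that $v_m$ and $v_{m'}$ have the same pairing with every graph in $N_m$. By (R2) they are equal, so $H$ satisfies~\eqref{eq:T}.

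\emph{Step 3: injectivity.} Let $\Sigma$ be a two-coloured surface with $n$ circles. Compress it along the two curves parallel to each circle. The result is a surface $\Sigma'$ without circles, together with $n$ spheres $\Sigma_U$. The trace of this surgery, with simple lines along the cores of its 1-handles, defines a map
\begin{equation}\label{eq:fact}
\bigoplus_{U_1,\dots,U_n\in\Irr_\cE}Z(\Sigma';U_1^*,\dots,U_n^*)\otimes\bigotimes_a\cH(U_a)\longrightarrow Z(\Sigma)\,.
\end{equation}
Here each $U_a^*$ labels a pair of new marked points of $\Sigma'$, one in each region. The reversed bordisms, with the weights in (R3), give the inverse map. Indeed, the two composites are evaluated by the two relations in (R3), and these are applied in pieces without walls. The source of~\eqref{eq:fact} depends only on $H$.

It remains to show that $H$ determines $Z(M)$ when all circles of $\partial M$ lie in spheres $\Sigma_U$. Let $Q$ be the wall of $M$. Remove a regular neighbourhood of the union of $Q$ and these spheres. What remains has no walls, and its new boundary consists of one copy of $\widehat Q$ in each region.

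By monoidality and (R2), the value of this remainder is a sum of tensor products. In each of them, one factor is a linear map between the state spaces of the old boundary. The other is the vector of a graph in $N_m\sqcup-N_m$. This expression does not depend on the defect. Gluing the neighbourhood back turns the second factor into the double of a handlebody, whose value is given by~\eqref{eq:handle}. Hence an isomorphism $H_Z\cong H_{Z'}$ induces an isomorphism $Z\cong Z'$ through~\eqref{eq:fact}.

\emph{Step 4: surjectivity.} Let $H$ satisfy~\eqref{eq:T}. Cut a two-coloured surface $\Sigma$ along its circles and cap both sides with marked discs. The state space of the result under $Z_\cC\otimes Z_\cD$ is an additive functor of one object of $\cE$ for each circle. Define $Z(\Sigma)$ by inserting $H$ at every circle.

Cut a two-coloured bordism $M$ along its wall $Q$, and choose a marking $m$ of $Q$. Glue the handlebody $N_m$ to one side of the cut and its mirror image to the other. Together they carry the $H$-coloured graph of $m$. Define $Z(M)$ as the value of $Z_\cC\otimes Z_\cD$ on the result. The $p_1$-structures are extended over the caps and handlebodies in the same way on both sides, so the choice cancels.

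This value depends on $m$ only through $v_m$, so it is well defined by Lemma~\ref{lem:marking}. Markings of two composable bordisms glue to a marking of their composite, and the handlebodies and graphs glue accordingly. Hence $Z$ respects composition. For an identity bordism the graph consists of straight $H$-lines, so $Z$ respects identities. It is clearly symmetric monoidal. Finally $Z(dN)=\langle N;m\rangle_H$ by construction, so $H_Z\cong H$.
\end{proof}

We call a defect \emph{indecomposable} if $H_Z$ is. The next statement completes the proof of Theorem~\ref{thm:B}.

\begin{prp}\label{prp:dichotomy}
An indecomposable defect with normal form $(A,K)$ is semisimple if and only if $K=\one$. If $K\neq\one$, it vanishes on every bordism whose wall has a component of genus at least two.
\end{prp}

\begin{proof}
The local algebra $R$ is semisimple exactly when $\mathfrak m=0$. By the proof of Theorem~\ref{thm:normal} this is equivalent to $J=0$, that is, to $K=\one$.

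Suppose $J\neq0$. Its orthogonal complement $J^\perp$ under the Frobenius form is a proper ideal, so $J^\perp\subset J$. Also $J\cdot J^\perp=0$, since this is an ideal on which $\eps$ vanishes. Hence $J^\perp\cdot J^\perp=0$.

By~\eqref{eq:vanish}, the vector of a one-holed torus factors through $H/J$ when its leg is read as incoming. So it takes values in $J^\perp$ when its leg is read as outgoing. A connected surface of genus at least two has a marking in which two one-holed tori adjoin the same pair of pants. Their legs are multiplied there, so $v_m=0$.
\end{proof}

\section{Existence and Witt equivalence}\label{sec:existence}

\begin{cor}\label{cor:Witt}
The following are equivalent.
\begin{enumerate}[i)]
\item $\cC$ and $\cD$ are Witt equivalent.
\item There is a non-zero semisimple surface defect.
\item Some surface defect is non-zero on a bordism whose wall has a component of genus at least two.
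\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:B} shows that i) and ii) are equivalent. For a connected surface, $v_m$ is additive in $H$. So iii) forces $H$ to have a semisimple summand, which gives i).

Conversely, let $H$ be Lagrangian and let $Q$ be closed of genus two. The coefficient in $v_m$ of the basis graph coloured entirely by $\one$ is a power of $\eps\eta=\dim H\neq0$. So $v_m\neq0$. By (R2) and~\eqref{eq:handle}, the defect is non-zero on the double of some block with free boundary $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We identify matrices $W$ with classes $\sum W_{ji}[i\boxtimes j]$ in $K_0(\cE)$. Since $S_\cE=S_\cC\otimes S_\cD^{-1}$, a modular invariant is the class of an object which contains $\one$, has trivial twist, and is fixed by $S_\cE$ over $\kk$.

For a torus, $v_m=[H]$. So a defect acts on the state spaces of the torus by the matrix $[H]$. If the defect is non-zero, then $H$ contains $\one$ and has trivial twist. Composing~\eqref{eq:T} with the unit gives $S_\cE[H]=[H]$. Thus $[H]$ is a modular invariant.

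Conversely, let $W=[\one\oplus U]$ be a modular invariant, and put $V=U\oplus U^*$. The two evaluation maps define a non-degenerate pairing $\beta\colon V\otimes V\to\one$. It satisfies $\beta\circ c_{V,V}=\beta$ because $\theta_U=\id$. Define
\begin{equation}\label{eq:example}
H=\one\oplus V\oplus\one\,.
\end{equation}
The first summand is the unit. The product on $V\otimes V$ is $\beta$, with values in the last summand, and all other products of non-unit summands are zero. The counit is the projection to the last summand.

Any product of three non-unit factors vanishes, so $H$ is associative. It is commutative, has trivial twist, and its form is non-degenerate. So $H$ is a thin ribbon algebra, with normal form $(\one,H)$.

Over $\kk$ the dual of the class $W$ is $S_\cE^2W=W$. Hence $[H]=2W$ is fixed by $S_\cE$, and Theorem~\ref{thm:B} provides the required defect.

For i), take $W$ to be the identity matrix. For ii), let $p=\operatorname{char}\kk$ and take $W=p\,[\one]$, which is zero over $\kk$.

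It remains to give a pair in ii) which is not Witt equivalent. Choose an odd prime $\ell\neq p$ and a primitive $\ell$-th root of unity $\zeta\in\kk$. Let $\cC$ be the pointed MFC on the group $\mathbb F_{\ell^2}$, with all dimensions $1$ and twists $\theta_x=\zeta^{N(x)}$, where $N$ is the norm to $\mathbb F_\ell$. Its Gauss sum is $1-(\ell+1)=-\ell$, so we may take $\sD_\cC=-\ell$ and $\kappa_\cC=1$. The unit is the only simple object with trivial twist. Hence $\cC$ has no Lagrangian algebra and is not Witt equivalent to $\cD=\Vect$.
\end{proof}

\begin{example}
Let $\cC=\cD$ be any non-trivial MFC and let $W$ be the identity. Then~\eqref{eq:example} is a defect with underlying functor $\operatorname{Id}\oplus\operatorname{Id}$ and point algebra $\kk[x]/(x^2)$. It is not the product of a semisimple defect with a 2-dimensional TQFT. For such a product the algebra $A$ is Lagrangian, whereas here $A=\one$.
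\end{example}

\begin{example}
Over $\mathbb C$, Davydov~\cite{Da} found doubles of finite groups whose charge conjugation matrix $C$ is not the class of a Lagrangian algebra. Nevertheless $2C$ is the torus matrix of a surface defect.

No semisimple defect has this matrix. Each of its Lagrangian summands would have a matrix $PC$, with $P$ diagonal and commuting with $S$. As $S$ has a row without zeros, $P$ would be scalar, and therefore the identity.
\end{example}

\begin{rem}
The non-semisimple defects do not transport orbifold data, in agreement with~\cite[Thm.\,1.4]{Mul}. Suppose $\cD(\one,F(\one))$ contains a non-zero nilpotent element. For any non-zero algebra $B\in\cC$, its image generates a non-zero nilpotent ideal of $F(B)$. So $F(B)$ is never separable.
\end{rem}

\begin{rem}\label{rem:open}
Let $\operatorname{char}\kk=0$. Composing~\eqref{eq:key} with the unit shows that restriction from $\cE_A^\circ$ to $\cE$, and its transpose, preserve modular invariants. So the existence of a defect depends only on the Witt class of $\cE$. In particular, suppose that in some condensation of $\cE$ the unit is the only simple object with trivial twist. Then a non-zero defect exists only if $\cC$ and $\cD$ are Witt equivalent.

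We do not know whether this conclusion holds for all MFCs in characteristic zero. By Theorem~\ref{thm:C}\,i) it would imply that modular data determine the Witt class, although they do not determine the category~\cite{MS}. The exotic anisotropic categories of~\cite{BCPT} are natural test cases.
\end{rem}

\end{document}
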